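\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\question}[1]{\par\vspace{.6cm}\noindent{\em #1}\par\vspace{.4cm}}

\title{Five questions on slow relaxation:\\ memory, entropy and heterogeneity in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

In the interview of Kurchan, Langer, Witten and Wolynes \cite{KLWW}, Kurchan asserts that soft particles cannot slow down faster than an Arrhenius law without growing static and dynamic correlations. Langer argues that they cannot freeze without long-range order. Both, together with Wolynes, ask why slow dynamics is tied to thermodynamics.

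The interview contains no proofs. The strongest general theorem I know is due to Montanari and Semerjian \cite{MS}: for discrete spins, the relaxation time $\tau$ and the point-to-set length $\ell$ obey $\ln\tau\le C\ell^d$. It does not address entropy or heterogeneity, and it leaves particles in the continuum open.

This paper treats all finite-range spin models with bounded interactions, and Brownian mixtures of particles with bounded repulsion, in dimension $d\ge2$. Let $\Sigma$ be the Franz--Parisi configurational entropy and $\chi_4$ the peak four-point susceptibility. For $T\lesssim1$ the results are
\[
\Sigma\lesssim (T\ln\tau)^{-\frac1{d-1}},\qquad
\chi_4\gtrsim (T\ln\tau)^{\frac1{d-1}},\qquad
\ell\gtrsim (T\ln\tau)^{\frac1{d-1}} .
\]
For particles, the first two lose a factor logarithmic in $1/T$. The second assumes that the decay takes a bounded number of decades. In $d=2$ the first is the Adam--Gibbs relation, as an inequality. For spin models, the first and third are optimal up to constants.

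The paper is arranged around five questions:
\begin{itemize}
\item Q1) How much can a finite-dimensional system remember after a time $t$?
\item Q2) Does slow relaxation force a small configurational entropy?
\item Q3) Does it force heterogeneous dynamics?
\item Q4) How large a static length does it force, on and off the lattice?
\item Q5) Can the bounds be improved?
\end{itemize}

\section{Information theory answers}

The system occupies a torus of integer side $L$, divided into $N=L^d$ unit cells. Two cells are adjacent if they touch, even at a corner. The Gibbs measure at $\beta=1/T$ is $\mu$, and $b=1+\beta$.

\emph{Spins.} Each cell carries a variable with at most $m$ values. The energy is $H=\sum_c\Phi_c$, where $|\Phi_c|\le J$ and $\Phi_c$ depends on the cells $c+\{0,1\}^d$. Any finite range reduces to this by grouping sites, and quenched disorder is allowed. Each cell is updated by heat bath at rate one. Set $\kappa=1$.

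\emph{Particles.} There are $m$ species in the grand-canonical ensemble, with activities satisfying $|\ln z_a|\le Jb$. The radial pair potentials $\varphi_{aa'}$ take values in $[0,J]$, are $J$-Lipschitz, vanish beyond distance one, and satisfy $\varphi_{aa}(0)\ge1/J$. Mixtures of harmonic or Hertzian spheres are examples. The dynamics is Brownian, with generator $\sum_j(\Delta_j-\beta\nabla_jH\cdot\nabla_j)$. Set $\kappa=\ln(2+b)$.

In both cases $X_t$ is the stationary process, $P_t$ its semigroup and $\cE$ its Dirichlet form. Constants $C,K$ depend only on $d,m,J$, and $C$ may change from line to line. Throughout, $2\le t\le L$. In statements about relaxation times, $L\to\infty$ is taken first, along any sequence on which the quantities involved converge.

\question{Q1) How much can a finite-dimensional system remember after a time $t$?}

Let $i(t)=I(X_0;X_t)/N$ be the mutual information per cell between the initial and the present configuration.

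\begin{theorem}\label{t:mem}
For spins and for particles, at every temperature,
\[
i(t)\le K\kappa\,(b/\ln t)^{1/(d-1)} .
\]
\end{theorem}

No mixing or uniqueness assumption is made. Goldfeld, Bresler and Polyanskiy studied $I(X_0;X_t)$ for the planar Ising model \cite{GBP}. Read bounded the complexity of Gibbs states by a surface area \cite{Read}, and a recent preprint bounds the private information per site of a quantum memory \cite{QM}. The use of entropy dissipation below goes back to Holley \cite{Holley}. The division into walls and blocks, with a wall entropy of order $N/r$, was used by Hu for the critical Ising model \cite{Hu}.

I give here the steps common to both models. For a set $A$ of cells, $\mu_A$ is the conditional expectation given the configuration outside $A$, and
\[
\Ent_A v=\mu_A(v\ln v)-\mu_Av\,\ln\mu_Av .
\]
For a function $f(X_0,X)$, the symbol $\E$ averages over $X_0\sim\mu$, while $\mu$ and $\mu_A$ act on $X$. Write
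\[
\av f=\E\,\mu(f),\qquad \|f(X)\|=(\E f^2)^{1/2},\qquad V_f(A)=\av{(f-\mu_Af)^2}.
\]

\paragraph{A time of small dissipation.}
Let $u(X_0,X)$ be the density of $P_s(X_0,\cdot)$ with respect to $\mu$, and let $g=\sqrt u$. By reversibility, $\|g(X)\|=1$ for every $X$. We have $Ni(s)=\av{u\ln u}$ and
\[
-N i'(s)=\E\,\cE(u,\ln u)\ge4\,\E\,\cE(g,g).
\]
Hence $i$ is non-increasing, and there is an $s\in[1,t]$ at which
\begin{equation}\label{eta}
\eta:=N^{-1}\E\,\cE(g,g)\le i(1)/t .
\end{equation}
Fix this $s$. It suffices to bound $i(s)$.

\paragraph{Walls and cavities.}
Take an integer $1\le r\le\ln t$. Place $\lfloor L/(r+3)\rfloor^d$ cubes of side $r$, the \emph{cavities}, on a grid of spacing $r+3$. The remaining cells form the wall $W$. Since $L\ge r^2$, we have $|W|\le4dN/r$.

For particles, attach to the cavity $y+\{1,\dots,r\}^d$ the wall cell $y+(r+2,\dots,r+2)$. These cells form the \emph{reservoir} $R$. They are adjacent neither to a cavity nor to one another. For spins, take $R=\emptyset$. Put
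\[
v=\mu_Ru,\qquad h=\sqrt v ,
\]
so that $\|h(X)\|=1$.

Reveal $X_s$ in three stages: the cells of $W\setminus R$ one by one, then all the cavities, then the cells of $R$ one by one. Apply the chain rule to $I(X_0;X_s)$. A wall cell $c$ contributes at most
\[
j_c:=I\big(X_0,\ X_s\text{ outside }c\,;\ X_s\text{ in }c\big).
\]
Given $W$, the cavities are independent under $\mu$, and their law does not involve $R$. So the middle stage contributes $\av{\Ent_{W^c}v}$. Subadditivity of $\Ent$ for product measures gives
\begin{equation}\label{split}
i(t)\le\frac{4d}{r}\max_cj_c+\frac1N\sum_{\text{cavities }B}\av{\Ent_Bv}.
\end{equation}
The cavity terms will be handled with Rothaus' lemma \cite{BGL}, which states that
\begin{equation}\label{roth}
\Ent_B h^2\le\Ent_B f^2+2\mu_B(f^2),\qquad f=h-\mu_Bh .
\end{equation}

\paragraph{From cells to cavities.}
In both models each cell has a state whose conditional probability is at least $\delta=e^{-Cb}$, whatever the surroundings. For spins any state will do. For particles the empty state works, by \eqref{apriori} below. The next lemma adapts the classical surface-order bound on the spectral gap \cite{Mart} to this hypothesis.

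\begin{lemma}\label{l:surf}
For every cube $B$ of side $r<L$ and every $f$,
\[
V_f(B)\le e^{Cbr^{d-1}}\sum_{c\in B}V_f(c).
\]
\end{lemma}

\begin{proof}
Let $c\notin A$, and fix the configuration outside $A\cup c$. Then $\mu_cf$ depends only on $A$, and $\mu_Af$ only on $c$. On the event that $c$ is in its distinguished state, $\mu_Af$ is constant. Therefore
\[
\mu_{A\cup c}\big[(\mu_cf-\mu_Af)^2\big]\ge\delta\Var_{A\cup c}(\mu_cf).
\]
The left side averages to at most $2V_f(c)+2V_f(A)$. Since $V_f(A\cup c)=V_f(c)+\av{\Var_{A\cup c}\mu_cf}$, we get
\begin{equation}\label{add}
V_f(A\cup c)\le(3/\delta)\,[V_f(A)+V_f(c)].
\end{equation}
From a box with sides at most $r$, remove the $d$ middle slices, which hold at most $dr^{d-1}$ cells. What remains is a union of non-adjacent boxes $B_k$ with sides at most $r/2$. They are conditionally independent, so $V_f(\bigcup B_k)\le\sum V_f(B_k)$. Restore the removed cells using \eqref{add}, and repeat inside each $B_k$. The total power of $3/\delta$ is at most $d\sum_{k\ge0}(r/2^k)^{d-1}\le2dr^{d-1}$.
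\end{proof}

\paragraph{Conclusion of the proof.}
Sections 2 and 3 establish
\begin{equation}\label{goal}
j_c\le C\kappa,\qquad \frac1N\sum_B\av{\Ent_Bv}\le e^{C_0br^{d-1}}t^{-1/16},
\end{equation}
the first for all $t\ge2$ and the second for $t$ above a constant $t_0$. Choose
\[
r=\big\lfloor(\ln t/(32C_0b))^{1/(d-1)}\big\rfloor,
\]
with $C_0\ge1$ large enough that $r\ge1$ implies $t\ge t_0$. If $r\ge1$, the last term of \eqref{split} is at most $t^{-1/32}\le32/r$, so $i(t)\le C\kappa/r$. If $r=0$, reveal all cells one by one to get $i(t)\le\max_c j_c\le C\kappa$. In both cases Theorem~\ref{t:mem} follows.

\question{Q2) Does slow relaxation force a small configurational entropy?}

Yes. Let $Q(X,X')$ be an overlap. For spins it can be any function, such as the number of cells that agree. For particles take $Q=\sum_{x\in X,\,x'\in X'}w(x-x')$ with $w$ bounded. Put
\[
q(t)=N^{-1}\E\,Q(X_0,X_t),\qquad \tau(q)=\sup\{t:q(t)>q\}.
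\]
Metastable states are not sharply defined in finite dimensions, so I use the coupled-replica definition
\[
\Sigma(q)=\sup_{\theta\ge0}\Big\{\theta q-\frac1N\,\E\ln\mu\big(e^{\theta Q(X_0,\cdot)}\big)\Big\}.
\]
This purely static quantity is the convex form of the quenched Franz--Parisi potential \cite{FP}, in units of $T$. The value of that potential at the plateau overlap is used as the configurational entropy in simulations \cite{BC}.

\begin{theorem}\label{t:AG}
For spins and for particles, $\Sigma(q(t))\le i(t)$. Consequently
\[
\ln\tau(q)\le1+b\,\Big(\frac{K\kappa}{\Sigma(q)}\Big)^{d-1}.
\]
\end{theorem}

\begin{proof}
Let $u$ be the density at time $t$. The Gibbs variational inequality gives $\theta\mu(uQ)\le\mu(u\ln u)+\ln\mu(e^{\theta Q})$ for each $X_0$. Average over $X_0$ and optimize over $\theta$. Since $\Sigma$ is non-decreasing, $q(t)>q$ implies $\Sigma(q)\le i(t)$. Now apply Theorem~\ref{t:mem}.
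\end{proof}

In particular, $\tau(q)$ can diverge at a positive temperature only if $\Sigma(q)$ tends to zero there. A law $\ln\tau\sim\Sigma^{-\alpha}$ near such a point must have $\alpha\le d-1$.

Adam and Gibbs proposed $\alpha=1$ \cite{AG}. The value $d-1$ is the one given by droplet arguments without wetting \cite{KW,Franz}, and the estimate $\ell\lesssim1/\Sigma$ is a familiar heuristic \cite{BB,Tarjus}. Fits in three dimensions give $\alpha\approx0.5$--$0.6$ \cite{PC}. I know of no earlier proof of a bound of this kind.

\question{Q3) Does it force heterogeneous dynamics?}

Yes, unless the decay is spread over very many decades. The four-point susceptibility is $\chi_4(t)=N^{-1}\Var Q(X_0,X_t)$. It is at least its isoconfigurational part \cite{BJ},
\[
\chi(t)=N^{-1}\E\Var\big(Q(X_0,X_t)\mid X_0\big).
\]

\begin{theorem}\label{t:het}
For spins and for particles, and for $4\le t_1<t_2\le L$,
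\[
\sup_{t_1\le t\le t_2}\chi(t)\ \ge\ \frac{[q(t_1)-q(t_2)]^2}{2\,i(t_1/2)\ln(t_2/t_1)}\ \ge\ \frac{[q(t_1)-q(t_2)]^2}{C\kappa\ln(t_2/t_1)}\Big(\frac{\ln t_1}{b}\Big)^{1/(d-1)} .
\]
\end{theorem}

Let $t_1,t_2$ be the times at which $q(t)$ crosses two fixed levels below the plateau. Under time--temperature superposition, $t_2/t_1$ stays bounded on cooling. This gives the bound stated in the Preface.

The known lower bound of Berthier et al.\ \cite{Science} comes from fluctuations of a conserved quantity across initial conditions. Theorem~\ref{t:het} bounds the fluctuations that remain when the whole initial configuration is fixed.

\begin{proof}
Fix $X_0$. The first step is the thermodynamic uncertainty relation for relaxation \cite{LGU,KS}, which I rederive for completeness. Let $u_y$ be the density at time $y$, and put
\[
F(y)=\mu(u_y\ln u_y),\quad A=Q(X_0,\cdot),\quad A_y=P_{t-y}A,\quad a(t)=\mu(u_tA).
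\]
Let $2\Gamma(f)=\mathcal Lf^2-2f\mathcal Lf$, where $\mathcal L$ is the generator. For every $y\in(0,t)$ we have $a'(t)=-\cE(u_y,A_y)$. By Cauchy--Schwarz,
\[
a'(t)^2\le\cE(u_y,\ln u_y)\,\mu\big(u_y\Gamma(A_y)\big)=-F'(y)\,\mu\big(u_y\Gamma(A_y)\big).
\]
For spins this uses that the logarithmic mean is at most the arithmetic mean.

Next, $\frac{d}{dy}\mu(u_yA_y^2)=2\mu(u_y\Gamma(A_y))$. The integral of this over $(0,t)$ is $\Var(A(X_t)\mid X_0)$. Integrate the square root of the last display over $y\in(t/2,t)$ and use Cauchy--Schwarz again:
\[
\tfrac t2|a'(t)|\le[F(t/2)-F(t)]^{1/2}\,\big[\tfrac12\Var(A(X_t)\mid X_0)\big]^{1/2}.
\]
Now average over $X_0$, using $\E F=Ni$. For almost every $t$,
\[
[t\,q'(t)]^2\le2\,\chi(t)\,[i(t/2)-i(t)] .
\]
Since $i$ is non-increasing, $\int_{t_1}^{t_2}[i(t/2)-i(t)]\,dt/t\le i(t_1/2)\ln2$. Cauchy--Schwarz in the measure $dt/t$ gives the first inequality. The second is Theorem~\ref{t:mem}.
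\end{proof}

\question{Q4) How large a static length does it force, on and off the lattice?}

Let $f$ depend on the configuration in a cube $B$ of side $r<L$, with $|f|\le1$. Its autocorrelation is $C_f(t)=\Cov(f(X_0),f(X_t))$. Its point-to-set correlation, in the cavity construction of Bouchaud and Biroli \cite{BB}, is $G_f(B)=\Var_\mu(\mu_Bf)$.

\begin{theorem}\label{t:pts}
For spins and for particles,
\[
C_f(t)\le G_f(B)^{1/2}+e^{Kbr^{d-1}}t^{-1/16}.
\]
Thus, if $G_f(B)\le\varepsilon^2/4$ for a cube of side $\ell$, then $C_f(t)\le\varepsilon$ as soon as $\ln t\ge16Kb\,\ell^{d-1}+16\ln(2/\varepsilon)$.
\end{theorem}

This replaces the volume in \cite{MS} by a surface. For spins it is a short consequence of the known surface-order gap bound. For particles it settles, for bounded repulsive potentials, the off-lattice problem raised in \cite{MS} and again in \cite{FS}. Fixing the particle numbers in the cavity can only increase $G_f$, so the theorem also covers that convention.

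\section{Spin models answer}

\question{Q1) How much can a finite-dimensional system remember after a time $t$?}

We check \eqref{goal}. Both $j_c$ and $i(1)$ are at most $\ln m$. Here $h=g$, and for heat-bath dynamics $\sum_cV_g(c)=N\eta$.

Every cavity configuration has conditional probability at least $e^{-Cbr^d}$. Hence $\Ent_Bf^2\le Cbr^d\mu_B(f^2)$ for all $f$. By \eqref{roth}, Lemma~\ref{l:surf} and \eqref{eta},
\[
\sum_B\av{\Ent_Bv}\le Cbr^d\sum_BV_g(B)\le e^{Cbr^{d-1}}N\eta\le e^{Cbr^{d-1}}N/t .
\]
This proves \eqref{goal}, and so Theorem~\ref{t:mem}, for spins.

\question{Q4) How large a static length does it force, on and off the lattice?}

Write
\[
C_f(t)=\Cov_\mu(\mu_Bf,P_tf)+\mu\big(f\,(P_tf-\mu_BP_tf)\big).
\]
The first term is at most $G_f(B)^{1/2}$, and the second at most $V_{P_tf}(B)^{1/2}$. By the spectral theorem, $\sum_cV_{P_tf}(c)=\cE(P_tf,P_tf)\le1/t$. Lemma~\ref{l:surf} now gives Theorem~\ref{t:pts}.

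\question{Q5) Can the bounds be improved?}

Over the class of spin models, Theorems~\ref{t:mem}, \ref{t:AG} and \ref{t:pts} cannot be improved beyond constants. One family attains all three.

\begin{theorem}\label{t:opt}
Fix $d\ge2$ and $q\in(0,1)$. There are $m$, $J$ and $c_0>0$ with the following property. For infinitely many $\ell$ there is a periodic model of Ising spins with parameters $m,J$, equipped with the usual overlap normalized to $q(0)=1$, such that for all $\beta\ge c_0^{-1}\ln\ell$,
\[
\Sigma(q)\ge c_0/\ell,\qquad \ln\tau(q)\ge c_0\beta\ell^{d-1}.
\]
Moreover, some spin $f$ has $C_f(t)>q$ whenever $\ln t\le c_0\beta\ell^{d-1}$, although $G_f(B)=0$ for a cube $B$ of side $2d\ell$.
\end{theorem}

The model is an expander code whose edges are stretched into wires. Geometrically local codes with this dimension and energy barrier are known \cite{LWH,Baspin}, and the idea of subdividing a good code is taken from that work. What is added here is the calculation of $\Sigma$ and $\tau$.

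\begin{proof}
Two standard facts are used.

(i) Fix an integer $\Delta\ge32/q^2$. There is $\alpha_0>0$ such that, for all large $n$ divisible by $\Delta$, some bipartite graph with $n$ \emph{bits} of degree $8$ and $8n/\Delta$ \emph{checks} of degree $\Delta$ is an expander: any $k\le\alpha_0n$ bits have at least $6k$ neighbours \cite{SS}. Counting edges, at least $4k$ of these neighbours are joined to those bits by exactly one edge.

(ii) Any permutation of the grid $\{1,\dots,\ell\}^{d-1}$ can be performed in at most $(2d-3)\ell$ rounds of disjoint nearest-neighbour swaps \cite{ACG}.

\emph{Construction.} Let $\ell$ be a large multiple of $\Delta$, and put $n=\ell^{d-1}$ and $p=2d\ell$. Consider a box made of $p$ layers of the grid. Place the bits in distinct cells of the first layer, and the checks in distinct cells of the last.

By K\"onig's theorem the edges split into $\Delta$ matchings. Extend each matching to a permutation and apply (ii), one round per layer. Each edge becomes a path with one cell in each layer, and each cell lies on at most $\Delta$ paths.

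Put a ferromagnetic chain of $p$ Ising spins on each path. Join the first spins of the eight chains leaving a bit by seven more bonds. Bit $j$ is now a tree of $8p$ spins; call one of its first-layer spins the root. Each check asks that the last spins of its chains have product $+1$. Let $H$ count the broken bonds and violated checks.

Tile the torus with non-interacting copies of this box, and set $Q=\frac18\sum_i\sigma_i\sigma_i'$. Then $q(0)=1$, $m=2^\Delta$, and $J$ does not depend on $\ell$. It suffices to study one box.

The ground states are constant on each tree. They form a group $\mathcal C\subset\{\pm1\}^n$ with $|\mathcal C|\ge2^{n-8n/\Delta}$, and multiplication by $\mathcal C$ preserves $H$.

\emph{Entropy.} Take $\theta=q/p$. For $\gamma\in\mathcal C$ we have $\theta Q(\sigma,\gamma\sigma')=q\sum_j\gamma_jy_j$, where $y_j\in[-1,1]$ is the mean of $\sigma\sigma'$ on tree $j$. Averaging over $\gamma$, and extending the sum to all of $\{\pm1\}^n$,
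\[
\mu\big(e^{\theta Q(\sigma,\cdot)}\big)\le|\mathcal C|^{-1}(2\cosh q)^n\le2^{8n/\Delta}e^{nq^2/2}\le e^{3nq^2/4}.
\]
The box has $np$ cells, so $\Sigma(q)\ge q^2/(4p)$.

\emph{Time.} $H$ has at most $8np$ terms. Each set of violated terms arises from at most $|\mathcal C|$ configurations, and the partition function is at least $|\mathcal C|$. If $\beta\ge2\ln(8np)$, then
\begin{equation}\label{tail}
\mu(H\ge y)\le\sum_{j\ge y}(8np\,e^{-\beta})^j\le2e^{-\beta y/2}.
\end{equation}
Read a word from the roots. If this word violates a check, then either that check term of $H$ is violated, or a neighbouring tree has a broken bond. So the word violates at most $8H$ checks.

Start from a ground state, and let $k=\lfloor\alpha_0n\rfloor$. An update changes at most one root. When exactly $k$ roots differ from their initial values, (i) forces $H\ge k/2$. By stationarity and \eqref{tail}, an update leads to such an energy before time $t$ with probability at most $2np\,t\,e^{-\beta k/4}$. For $t\le e^{\beta k/8}$ this tends to zero as $\ell\to\infty$, uniformly in the allowed $\beta$.

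By \eqref{tail}, $X_0$ and $X_t$ are both ground states with probability tending to one. By (i), distinct ground states differ in more than $k$ roots. Hence $X_t=X_0$ in the box with probability tending to one, and $q(t)>q$ for large $\ell$.

\emph{Length.} Let $f$ be a spin flipped by some element of $\mathcal C$. Then $\mu(f)=0$, so $C_f(t)>q$ over the same times. If $B$ contains the box of $f$, then $\mu_Bf=0$.
\end{proof}

\section{Soft particles answer}

\question{Q1) How much can a finite-dimensional system remember after a time $t$?}

There are two new difficulties. Positions are continuous, so a cell could hold unlimited information. Particle numbers are also conserved: $X_0$ and the outside of a cell determine exactly how many particles are inside, so $V_g(c)$ does not become small. The reservoir is hidden in order to remove this second obstruction.

At fixed particle numbers, the process is an elliptic diffusion with bounded drift on a compact space. So $u$ is positive and $C^1$ in $X$ when $X_0$ and $X$ have the same numbers, and it vanishes otherwise. Below, points carry a species label.

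\paragraph{Equilibrium estimates.}
Particles of one species within distance $1/(2J^2)$ interact with energy at least $1/(2J)$. So $n$ particles in a cell have mutual energy at least $n^2/C-Cn$.

Let $Z_0$ be the partition function of an isolated cell. Since interactions are nonnegative, the partition function with any surroundings lies in $[1,Z_0]$. Let $n_c$ be the number of particles in $c$. For fixed $p\ge0$, both $Z_0$ and $\mu_c(e^{pbn_c})$ are at most
\[
\sum_n\frac1{n!}\,e^{(C+p)bn-\beta n^2/C}\le\exp\Big(e^{C+p}+\beta\max_n\big[(C+p)n-n^2/C\big]\Big).
\]
Therefore
\begin{equation}\label{apriori}
\mu_c(n_c=0)\ge Z_0^{-1}\ge e^{-Cb},\qquad \mu_c(e^{pbn_c})\le e^{C_pb}.
\end{equation}
By Jensen's inequality, $\mu(e^{n_c})\le C$. So every moment of $n_c$ is bounded uniformly in $\beta$.

Let $\lambda(x|X)=z_a\,e^{-\beta[H(X+x)-H(X)]}$ be the insertion weight of a particle of species $a$ at $x$. By \eqref{apriori} and H\"older's inequality,
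\begin{equation}\label{lam}
\lambda\le z_a\le e^{Cb},\qquad \mu\big(1/\lambda(x|\cdot)\big)\le e^{Cb}.
\end{equation}
We shall use the Georgii--Nguyen--Zessin identity, for each species:
\begin{equation}\label{gnz}
\mu\Big(\sum_{x\in X}F(x,X)\Big)=\int\mu\big(\lambda(x|X)\,F(x,X+x)\big)\,dx .
\end{equation}
It also holds under $\mu_R$, for points in $R$.

\begin{lemma}\label{l:one}
$i(1)\le Cb^2$. Hence $\eta\le Cb^2/t$.
\end{lemma}

\begin{proof}
Let $\nu$ be the Poisson process with unit intensity for each species, and $P_1^0$ the transition kernel of free particles. The mutual information is at most the mean relative entropy of $P_1(X_0,\cdot)$ with respect to any fixed law. So
\[
Ni(1)\le\E\ln\frac{dP_1}{dP_1^0}(X_0,X_1)+\E\ln\frac{dP_1^0}{d\nu}(X_0,X_1).
\]
By Girsanov's formula and stationarity, the first term is at most $\frac14\beta^2\mu(\sum_j|\nabla_jH|^2)\le Cb^2N$.

Let $\psi$ be the one-particle heat kernel at time one. The density in the second term is $e^{mN}$ times a product of permanents of $\psi$. It is therefore at most $e^{mN}\prod_{y\in X_1}\sum_{x\in X_0}\psi(x-y)$, whose logarithm is at most $mN+\sum_{x,y}\psi(x-y)$. The suprema of $\psi$ over cells have a bounded sum, and $\E[n_c(0)n_{c'}(1)]\le C$. So the second term is at most $CN$.
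\end{proof}

\paragraph{Adding a particle.}
The main estimate says that, once the reservoir is hidden, adding a particle hardly changes $h$. The proof moves the extra particle into the reservoir, where it is lost in the number fluctuations. It is in the spirit of the two-block estimate of hydrodynamic limits \cite{GPV}.

\begin{lemma}\label{l:res}
For any point $x$ in a cavity and any integer $1\le M\le L/(r+3)$,
\[
\mu\,\|h(X+x)-h(X)\|\le e^{Cb}\big(M^{-1}+Mr\sqrt\eta\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
All added points have the species $a$ of $x$. By \eqref{gnz} and translation invariance,
\[
\mu\big(\lambda(y|X)\,\|\nabla_yg(X+y)\|^2\big)\le\eta\qquad\text{for every }y .
\]
Cauchy--Schwarz and \eqref{lam} give $\mu\|\nabla_yg(X+y)\|\le e^{Cb}\sqrt\eta$. Integrating along a segment,
\begin{equation}\label{move}
\mu\,\|g(X+x)-g(X+y)\|\le e^{Cb}|x-y|\sqrt\eta .
\end{equation}

Let $S$ be a union of $M$ reservoir cells within distance $CMr$ of $x$. Let $n$ be the number of particles of species $a$ in $S$, and $\Lambda=\int_S\lambda(y|X)\,dy$. Fix the configuration outside $R$. By \eqref{gnz}, $\bar n:=\mu_Rn=\mu_R\Lambda$.

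The cells of $S$ are independent under $\mu_R$. If $n'$ and $\Lambda'$ are the contributions of one cell, then $0\le\Lambda'\le z_a$, and \eqref{gnz} gives $\mu_R[n'(n'-1)]=\mu_R[n'\Lambda']\le z_a\mu_Rn'$. Hence
\begin{equation}\label{vars}
\Var_R\Lambda\le z_a\bar n,\qquad \Var_Rn\le(1+z_a)\bar n .
\end{equation}

The point $x$ does not interact with $R$, so $h(X+x)^2=\mu_R[g(X+x)^2]$. Define $h_1,h_2\ge0$ by
\begin{align*}
h_1^2&=\mu_R\big[g(X+x)^2\Lambda/\bar n\big]=\frac1{\bar n}\,\mu_R\!\int_Sg(X+x)^2\lambda(y|X)\,dy,\\
h_2^2&=\mu_R\big[g(X)^2\,n/\bar n\big]=\frac1{\bar n}\,\mu_R\!\int_Sg(X+y)^2\lambda(y|X)\,dy .
\end{align*}
The last equality is \eqref{gnz}. Each of $h(X+x)$, $h_1$, $h_2$, $h(X)$ is an $L^2$ norm, and consecutive ones are norms in the same space. Apply the reverse triangle inequality and average over $X_0$. Using $\|g\|=1$, the bound $|1-\sqrt y|\le|1-y|$, and \eqref{vars},
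\begin{align*}
\|h(X+x)-h_1\|^2&\le\mu_R\big[(1-\sqrt{\Lambda/\bar n})^2\big]\le z_a/\bar n,\\
\|h_2-h(X)\|^2&\le\mu_R\big[(1-\sqrt{n/\bar n})^2\big]\le(1+z_a)/\bar n,\\
\|h_1-h_2\|^2&\le2z_aY/\bar n,
\end{align*}
where $Y=\int_S\mu_R\|g(X+x)-g(X+y)\|\,dy$. Add the three distances and average over the configuration outside $R$. By Cauchy--Schwarz,
\[
\mu\,\|h(X+x)-h(X)\|\le e^{Cb}\,\mu(1/\bar n)^{1/2}\,(1+\mu Y)^{1/2}.
\]
Since $\bar n/M$ is an average of $\lambda$, Jensen's inequality and \eqref{lam} give $\mu(1/\bar n)\le e^{Cb}/M$. By \eqref{move}, $\mu Y\le e^{Cb}M^2r\sqrt\eta$. The lemma follows.
\end{proof}

\paragraph{Emptying a cell.}
Let $c$ be a cell of a cavity, and let $X\setminus c$ be $X$ with that cell emptied. Then
\[
V_h(c)\le\av{(h(X)-h(X\setminus c))^2}\le2\,\mu\,\|h(X)-h(X\setminus c)\|.
\]
Given the outside, particles $x_1,\dots,x_n$ in $c$ have Boltzmann weight $\rho(x_1,\dots,x_n)/n!$, activities included. Write the difference as a telescoping sum, whose $k$th term adds $x_k$ to $x_1,\dots,x_{k-1}$. Since interactions are nonnegative,
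\[
\frac{\rho(x_1,\dots,x_n)}{n!}\le\frac{\rho(x_1,\dots,x_{k-1})}{(k-1)!}\;\max_az_a\;\frac{\rho_0(x_{k+1},\dots,x_n)}{(n-k)!},
\]
where $\rho_0$ is the weight in an isolated cell. Integrating the last factor and summing over $n-k$ gives $Z_0$. Summing over $k$ rebuilds $\mu_c$. Thus
\[
V_h(c)\le e^{Cb}\sup_{x\in c}\mu\,\|h(X+x)-h(X)\| .
\]
Take $M=\lceil t^{1/4}\rceil$. This is allowed for $t\ge t_0$, because $r\le\ln t$ and $L\ge t$. Lemmas~\ref{l:surf}, \ref{l:one} and \ref{l:res} then give, for every cavity,
\begin{equation}\label{cav}
V_h(B)\le e^{Cbr^{d-1}}t^{-1/8}.
\end{equation}

\paragraph{From variance to entropy.}
Let $A$ be a cell or a cavity, of volume $|A|$. Let $\nu$ now be the unit Poisson process on $A$, and write $\mu_A=e^{-U}\nu$. Let $\hat n$ count the particles in $A$ and its adjacent cells, and let $\nabla_A$ be the gradient in the positions inside $A$. The partition function of $A$ is at most $Z_0^{|A|}$, so
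\begin{equation}\label{U}
U\le Cb\,(|A|+\hat n^3),\qquad|\nabla_AU|^2\le\beta^2J^2\hat n^3 .
\end{equation}

\begin{lemma}\label{l:reg}
For every $f$ that is $C^1$ at fixed particle numbers,
\[
\Ent_\nu(f^2e^{-U})\le2b^{-2}\mu_A\big(|\nabla_Af|^2\big)+C\kappa\,\mu_A\big((|A|+\hat n^3)f^2\big).
\]
\end{lemma}

\begin{proof}
Divide $A$ into subcubes of side $1/\lceil b\rceil$. Let $\xi$ record the number of particles of each species in each subcube. Given $\xi$, the coordinates are independent under $\nu$ and uniform on intervals of length at most $1/b$. The logarithmic Sobolev inequality for an interval tensorizes \cite{BGL}. It gives $\Ent F^2\le b^{-2}\int|\nabla F|^2$ for this conditional law.

The remaining part of the entropy is $\Ent_\nu\big(\nu(F^2|\xi)\big)$. It is at most $\nu(\Psi F^2)$, where
\[
\Psi=-\ln\nu(\xi)\le m|A|+d\,\hat n\ln\lceil b\rceil+\hat n^2 .
\]
Take $F=fe^{-U/2}$. Then $|\nabla F|^2\le(2|\nabla f|^2+\frac12|\nabla U|^2f^2)e^{-U}$, and \eqref{U} finishes the proof.
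\end{proof}

We can now check \eqref{goal}. The information $j_c$ is at most the mean relative entropy, with respect to $\nu$, of the law of cell $c$ given $X_0$ and the rest of $X_s$. That mean equals $\av{\Ent_\nu(g^2e^{-U})}$. Lemmas~\ref{l:one} and \ref{l:reg}, with $\|g\|=1$, give
\[
j_c\le2b^{-2}\eta+C\kappa\le C\kappa .
\]

For a cavity, put $f=h-\mu_Bh$, so that $\|f\|\le2$. We have
\[
\Ent_Bf^2=\Ent_\nu(f^2e^{-U})+\mu_B(Uf^2).
\]
The measure $\mu_R$ does not depend on the particles in $B$. So Cauchy--Schwarz gives $|\nabla_Bh|^2\le\mu_R|\nabla_Bg|^2$, and $\av{|\nabla_Bf|^2}\le r^d\eta$. By \eqref{roth}, \eqref{U} and Lemma~\ref{l:reg},
\[
\av{\Ent_Bv}\le2r^d\eta+Cb\,\mu\big((r^d+\hat n^3)\|f\|^2\big)\le2r^d\eta+Cb\,r^{3d}\,V_h(B)^{1/2}.
\]
The last step uses $\|f\|^2\le2\|f\|$ and $\mu(\hat n^6)\le Cr^{6d}$. With \eqref{cav} and Lemma~\ref{l:one}, this proves \eqref{goal}, and so Theorem~\ref{t:mem}, for particles.

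\question{Q4) How large a static length does it force, on and off the lattice?}

Since $C_f\le1$, we may assume $e^{Kbr^{d-1}}<t^{1/16}$. For large $K$ this implies $r\le\ln t$ and $t\ge t_0$. By translation invariance we may take $B$ to be a cavity.

The function $f-\mu_Bf$ does not depend on the reservoir, and $\mu_B$ annihilates it. Hence
\[
P_s(f-\mu_Bf)(X_0)=\mu\big(v\,(f-\mu_Bf)\big)=\mu\big([h^2-(\mu_Bh)^2]\,(f-\mu_Bf)\big).
\]
Factor the difference of squares, and use $\mu(h^2)=1$ and $|f-\mu_Bf|\le2$. The $L^2(\mu)$ norm of the left side is then at most $4V_h(B)^{1/2}$. By reversibility $C_f$ is non-increasing, so
\[
C_f(t)\le\Cov_\mu(f,P_s\mu_Bf)+\Cov_\mu\big(f,P_s(f-\mu_Bf)\big)\le G_f(B)^{1/2}+4V_h(B)^{1/2}.
\]
Now \eqref{cav} gives Theorem~\ref{t:pts}.

\subsection{Reflections on the answers}

Suppose that a three-dimensional mixture of the kind considered here obeys a Vogel--Fulcher law down to $T_0>0$. Then $\Sigma$ must vanish at least as fast as $(T-T_0)^{1/2}$, and the point-to-set length must grow at least as $(T-T_0)^{-1/2}$. If the shape of the relaxation stays fixed, $\chi_4$ must also grow at least as $(T-T_0)^{-1/2}$. These conclusions use no mosaic picture and no assumption about the relaxation mechanism. For the same reason, observing such trends qualitatively does not select a mechanism.

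The results have limits. The inequalities are one-sided and do not show that an ideal glass transition exists. They concern the true Gibbs measure, not a liquid that is only metastable. The constants are too crude for comparison with laboratory data. Hard cores, singular or attractive pair potentials, kinetic constraints and Newtonian dynamics are not covered.

Two questions of sharpness remain. Theorem~\ref{t:opt} uses a different Hamiltonian for each $\ell$, and I do not know whether a single translation-invariant model attains the bounds. I also do not know whether the power $1/(d-1)$ in Theorem~\ref{t:het} is optimal.

\end{document}
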